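\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=black]{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of the decay estimates for the eigenvalues of the Neumann-Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukushima, Kang and Miyanishi proved that the Neumann-Poincar\'e eigenvalues are $o(j^{-q+\delta})$ for every $\delta>0$, where $q=\alpha/2$ on $C^{1,\alpha}$ surfaces and $q=k-1+\alpha$ on $C^{k,\alpha}$ curves. We give a short elementary proof of both estimates. We subtract an explicit kernel of finite rank and use only the size of the remainder. The proof yields the stronger bound $O(j^{-q})$ for all $k\ge 1$ and $0<\alpha\le 1$, which answers a question of those authors.
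\end{abstract}

\tableofcontents

\section{Introduction}

Consider a bounded domain $\Omega\subset\Rbb^{d+1}$, $d=1,2$, whose boundary is at least $C^{1,\alpha}$ for some $\alpha\in(0,1]$. Its Neumann-Poincar\'e (NP) operator is
\[
    \Kcal^*[f](x)=\int_{\partial\Omega}K(x,y)f(y)\,\df\sigma(y),
    \qquad
    K(x,y)=\frac{(x-y)\cdot\nu_x}{\omega_{d+1}|x-y|^{d+1}},
\]
where $\nu_x$ is the exterior unit normal, $\omega_2=2\pi$ and $\omega_3=4\pi$. This operator extends boundedly from $L^2(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$, where it is self-adjoint for an equivalent inner product \cite{KPS07, McLean00}. It is also compact there, as the proof below shows again. Let $\lambda_1,\lambda_2,\ldots$ be its nonzero eigenvalues on $H^{-1/2}(\partial\Omega)$, repeated according to multiplicity and arranged so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. A finite list of eigenvalues is always continued by zeros.

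The speed at which $\lambda_j$ tends to $0$ depends on the regularity of $\partial\Omega$. On $C^{2,\alpha}$ surfaces, Miyanishi \cite{Miyanishi22} proved the Weyl law $|\lambda_j|\sim Cj^{-1/2}$. For curves, power bounds were obtained by Miyanishi and Suzuki \cite{MS17} and by Jung and Lim \cite{JL20}. Fukushima, Kang and Miyanishi \cite[Theorems 1.1 and 1.2]{FKM} improved the planar bounds and treated $C^{1,\alpha}$ surfaces. They showed that, for every $\delta>0$,
\begin{equation}\label{eq_FKM}
    |\lambda_j|=o(j^{-q+\delta}),
    \qquad
    q=\begin{cases}
        \alpha/2 & \text{if $d=2$ and $\partial\Omega$ is $C^{1,\alpha}$},\\
        k-1+\alpha & \text{if $d=1$ and $\partial\Omega$ is $C^{k,\alpha}$},
    \end{cases}
\end{equation}
and they asked whether $|\lambda_j|=O(j^{-q})$.

Our aim is a simpler proof of \eqref{eq_FKM}. The argument has no loss in the exponent, so we state the results in the stronger form. The boundary need not be connected.

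\begin{theo}\label{theo_3d}
If $\Omega\subset\Rbb^3$ is a bounded domain of class $C^{1,\alpha}$ with $0<\alpha\le1$, then
\[
    |\lambda_j|=O(j^{-\alpha/2})\quad(j\to\infty).
\]
\end{theo}

\begin{theo}\label{theo_2d}
If $\Omega\subset\Rbb^2$ is a bounded domain of class $C^{k,\alpha}$ with an integer $k\ge1$ and $0<\alpha\le1$, then
\[
    |\lambda_j|=O(j^{-(k-1+\alpha)})\quad(j\to\infty).
\]
\end{theo}

Both theorems come from one criterion, Lemma \ref{lemm_criterion}, which asks only for a pointwise bound on $K$ minus a kernel of finite rank. On surfaces with $\alpha<1$, nothing has to be subtracted. On a curve $\gamma$, the point is that
\[
    K(\gamma(t),\gamma(t+u))=\frac{g_t(u)-g_t(0)}{e^{iu}-1},
\]
where $g_t$ is as smooth as $\gamma'$. If $g_t$ is replaced by a trigonometric polynomial, the denominator divides the numerator and the kernel has finite rank. Jackson's approximation theorem bounds the error, for all $k$ and $\alpha$ at once.

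The proof in \cite{FKM} estimates iterated kernels, tangential derivatives of $K$, and fractional Sobolev norms. It then applies a Schatten class theorem of Delgado and Ruzhansky, and passes to $H^{-1/2}$ through Sobolev mapping properties of the NP operator. None of these steps is needed here. Apart from the self-adjointness recalled above, we quote only textbook operator theory.

Several ingredients are classical. The splitting in Lemma \ref{lemm_criterion} belongs to the theory of weakly singular operators: a kernel of size $|x-y|^{\beta-d}$ with $0<\beta<d/2$ is known to give eigenvalues $O(j^{-\beta/d})$ (see Kostometov \cite{Kostometov74} and Cobos and K\"uhn \cite{CK90}). For $\alpha<1$, Theorem \ref{theo_3d} is thus the observation that this argument applies to $K$. The size of the kernel alone loses a logarithmic factor at $\beta=d/2$ \cite{CJK91}, and it cannot give a decay exponent above $1/2$. Bounding eigenvalues by approximating the kernel goes back to Weyl (see the survey \cite{BS77}). Our division step is modelled on the fact that a Hankel operator with a polynomial symbol has finite rank \cite{Peller03}. The passage from $L^2$ to $H^{-1/2}$ is a version of the two-norm argument of Krein \cite{Krein98} and Lax \cite{Lax54}. What we add are the two finite rank approximations of $K$, for curves and for $C^{1,1}$ surfaces, and their combination with the weakly singular estimate. We do not study lower bounds.

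Section \ref{sec_3d} contains the criterion, for $d=1,2$, and the proof of Theorem \ref{theo_3d}. Section \ref{sec_2d} proves Theorem \ref{theo_2d}. The appendix compares the eigenvalues on $L^2(\partial\Omega)$ and on $H^{-1/2}(\partial\Omega)$.

\section{Proof of Theorem \ref{theo_3d}}\label{sec_3d}

\subsection{Size estimates of the integral kernel}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ depending only on $\Omega$, its fixed parametrizations and the fixed exponents. Function spaces are complex.

Since $\partial\Omega$ is covered by finitely many $C^{1,\alpha}$ graphs, we have $|(x-y)\cdot\nu_x|\lesssim|x-y|^{1+\alpha}$, that is,
\begin{equation}\label{eq_size}
    |K(x,y)|\lesssim|x-y|^{\alpha-d}.
\end{equation}
For the same reason, the part of $\partial\Omega$ in a ball of radius $r$ has measure $\lesssim r^d$. Summation over dyadic shells therefore gives, for fixed $a>0$ and all $x\in\partial\Omega$ and $h>0$,
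\begin{equation}\label{eq_shell}
    \int_{|x-y|<h}\frac{\df\sigma(y)}{|x-y|^{d-a}}\lesssim h^{a},
    \qquad
    \int_{|x-y|\ge h}\frac{\df\sigma(y)}{|x-y|^{d+a}}\lesssim h^{-a}.
\end{equation}
Schur's test states that a kernel $A(x,y)$ defines an operator of norm at most $M$ on $L^2$ if $\int|A(x,y)|\,\df\sigma(y)\le M$ for all $x$ and $\int|A(x,y)|\,\df\sigma(x)\le M$ for all $y$. In particular, $\Kcal^*$ is bounded on $L^2(\partial\Omega)$.

\subsection{Singular values and decay rates}

For a compact operator $\Acal$ on $L^2(\partial\Omega)$, the singular values are
\begin{equation}\label{eq_singular}
    s_j(\Acal)=\inf\{\|\Acal-\Fcal\| : \operatorname{rank}\Fcal<j\}.
\end{equation}
Let $\mu_j(\Acal)$ be its nonzero eigenvalues, counted with algebraic multiplicity and listed by decreasing modulus. We use two standard facts \cite[Chapters II and III]{GK69}. First, an operator with a square integrable kernel $A$ is compact, and $\sum_j s_j(\Acal)^2=\iint|A|^2$. Second, Weyl's inequality holds:
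\begin{equation}\label{eq_Weyl}
    |\mu_1(\Acal)\cdots\mu_j(\Acal)|\le s_1(\Acal)\cdots s_j(\Acal).
\end{equation}

We say that a kernel has \emph{rank at most $N$} if it is a sum of $N$ products $a(x)b(y)$ of bounded measurable functions.

\begin{lemm}\label{lemm_criterion}
Fix $q>0$, $0<\beta<d/2$ and an integer $m\ge0$. Suppose that for every integer $n\ge1$ there is a kernel $F_n$ of rank at most $mn$ such that
\begin{equation}\label{eq_criterion}
    |K(x,y)-F_n(x,y)|\lesssim n^{-q+\beta/d}\,|x-y|^{\beta-d}\quad(x\ne y).
\end{equation}
Then $\Kcal^*$ is compact on $L^2(\partial\Omega)$ and on $H^{-1/2}(\partial\Omega)$, and $|\lambda_j|=O(j^{-q})$.
\end{lemm}

\begin{proof}
Put $h=n^{-1/d}$, so that the right side of \eqref{eq_criterion} is $n^{-q}h^{-\beta}|x-y|^{\beta-d}$. Write $\Kcal^*=\Fcal_n+\Acal_n+\Bcal_n$. Here $\Fcal_n$ has the kernel $F_n$, and the kernels of $\Acal_n$ and $\Bcal_n$ are the parts of $K-F_n$ on $|x-y|<h$ and on $|x-y|\ge h$, respectively.

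Schur's test and the first estimate in \eqref{eq_shell}, with $a=\beta$, give $\|\Acal_n\|\lesssim n^{-q}$. The second estimate, with $a=d-2\beta$, gives
\[
    n\,s_n(\Bcal_n)^2\le\iint_{|x-y|\ge h}|K-F_n|^2\,\df\sigma\,\df\sigma
    \lesssim n^{-2q}h^{-2\beta}h^{2\beta-d}=n^{1-2q}.
\]
The operator $\Kcal^*$ is the norm limit of $\Fcal_n+\Bcal_n$, so it is compact on $L^2(\partial\Omega)$. By \eqref{eq_singular},
\[
    s_{(m+1)n}(\Kcal^*)\le\|\Acal_n\|+s_n(\Bcal_n)\lesssim n^{-q}.
\]
Since singular values are nonincreasing, there is $C$ with $s_j(\Kcal^*)\le Cj^{-q}$ for all $j$. From \eqref{eq_Weyl} and $j!\ge(j/e)^j$ we obtain
\[
    |\mu_j(\Kcal^*)|\le C(j!)^{-q/j}\le Ce^qj^{-q}.
\]
Finally, Lemma \ref{lemm_two_norms} shows that $\Kcal^*$ is compact on $H^{-1/2}(\partial\Omega)$ and that $|\lambda_j|\le|\mu_j(\Kcal^*)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_3d}]
If $\alpha<1$, then \eqref{eq_size} is exactly \eqref{eq_criterion} with $d=2$, $F_n=0$, $\beta=\alpha$ and $q=\alpha/2$, and Lemma \ref{lemm_criterion} applies. This already proves \eqref{eq_FKM} for $d=2$ and all $\alpha\le 1$, because a $C^{1,1}$ surface is $C^{1,\alpha}$ for every $\alpha<1$.

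To remove $\delta$ when $\alpha=1$, let $h=n^{-1/2}$. Using grids in finitely many graph charts, partition $\partial\Omega$ into $O(n)$ Borel sets $Q$ of diameter at most $h$, and choose $y_Q\in Q$. For $y\in Q$, set
\[
    F_n(x,y)=\frac{(x-y)\cdot\nu_x}{4\pi\rho^3},\qquad \rho=|x-y_Q|+h.
\]
This kernel is affine in $y$ on each $Q$, so each $Q$ contributes at most $4$ to its rank. With $r=|x-y|$ we have $r\le\rho\le r+2h$. Hence, by \eqref{eq_size},
\[
    |K-F_n|=|K|\Bigl(1-\frac{r^3}{\rho^3}\Bigr)
    \le 3|K|\,\frac{\rho-r}{\rho}
    \lesssim\frac1r\min\Bigl\{1,\frac hr\Bigr\}
    \le\frac{h^{1/2}}{r^{3/2}}.
\]
As $h^{1/2}=n^{-1/4}$, this is \eqref{eq_criterion} with $\beta=q=1/2$.
\end{proof}

\section{Proof of Theorem \ref{theo_2d}}\label{sec_2d}

In this section $d=1$, and we fix
\[
    q=k-1+\alpha,\qquad \beta=\alpha/3.
\]
Thus $\beta<\alpha$ and $\beta<1/2$. Functions on $\Tbb=\Rbb/2\pi\Zbb$ are regarded as periodic functions on $\Rbb$. For $0<\theta\le1$, we write $[f]_\theta=\sup_{s\ne s'}|f(s)-f(s')|/|s-s'|^\theta$.

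\subsection{The kernel as a difference quotient}

Let $\Gamma$ be a component of $\partial\Omega$, and let $\gamma:\Tbb\to\Gamma$ be a $C^{k,\alpha}$ bijection whose derivative never vanishes. Define
\[
    g_t(u)=(e^{iu}-1)K(\gamma(t),\gamma(t+u))\quad(u\in\Tbb\setminus\{0\}),\qquad g_t(0)=0.
\]

\begin{lemm}\label{lemm_numerator}
The functions $g_t$, $t\in\Tbb$, form a bounded subset of $C^{k-1,\alpha}(\Tbb)$.
\end{lemm}

\begin{proof}
It suffices to work on the interval $|u|\le3\pi/2$, which is longer than a period. There
\[
    \gamma(t+u)-\gamma(t)=uD_t(u),\qquad D_t(u)=\int_0^1\gamma'(t+\tau u)\,\df\tau.
\]
The integral formula shows that $D_t$ is bounded in $C^{k-1,\alpha}$ uniformly in $t$. Moreover, $D_t(u)$ is continuous in $(t,u)$ and never zero, so $|D_t(u)|\ge c>0$ by compactness. By the definition of $K$,
\[
    g_t(u)=-\frac{e^{iu}-1}{2\pi u}\cdot\frac{D_t(u)\cdot\nu_{\gamma(t)}}{|D_t(u)|^2}.
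\]
The first factor extends smoothly to $u=0$, and the second is bounded in $C^{k-1,\alpha}$ uniformly in $t$. The identity also holds at $u=0$, since $D_t(0)=\gamma'(t)$ is orthogonal to $\nu_{\gamma(t)}$.
\end{proof}

\subsection{Trigonometric approximation and decay rates}

The next lemma is a standard form of Jackson's theorem (see \cite[Chapter 7]{DL93}). We include its proof for completeness.

\begin{lemm}\label{lemm_Jackson}
For each $n\ge1$ there is an operator $J_n$, given by convolution with a trigonometric polynomial of degree at most $2n$, with the following property. If $g\in C^{k-1,\alpha}(\Tbb)$ and $E=g-J_ng$, then for all $u\in\Rbb$
\begin{align}
    |E(u)|&\lesssim n^{-q}\,[g^{(k-1)}]_\alpha, \label{eq_J1}\\
    |E(u)-E(0)|&\lesssim n^{-q+\beta}|u|^\beta\,[g^{(k-1)}]_\alpha. \label{eq_J2}
\end{align}
\end{lemm}

\begin{proof}
Let $V$ be convolution with
\[
    v(w)=c_n\Bigl(\frac{\sin(nw/2)}{\sin(w/2)}\Bigr)^4,\qquad\int_{-\pi}^{\pi}v(w)\,\df w=1.
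\]
This is a nonnegative trigonometric polynomial of degree $2n-2$. Integration over $|w|\le1/n$ shows that $c_n\lesssim n^{-3}$, and so $v(w)\lesssim n(1+n|w|)^{-4}$ for $|w|\le\pi$. Consequently, for $0<\theta\le1$,
\[
    \|(I-V)f\|_\infty\le[f]_\theta\int_{-\pi}^\pi|w|^\theta v(w)\,\df w\lesssim n^{-\theta}[f]_\theta.
\]
Put $J_n=I-(I-V)^k$, which is a polynomial in $V$ without constant term. Since $V$ commutes with differentiation, we can apply the last estimate $k-1$ times with exponent $1$ and then once with exponent $\theta$. This gives
\begin{equation}\label{eq_J3}
    \|f-J_nf\|_\infty\lesssim n^{-(k-1)-\theta}[f^{(k-1)}]_\theta.
\end{equation}

The choice $f=g$, $\theta=\alpha$ proves \eqref{eq_J1}. For \eqref{eq_J2}, take $f=g(\cdot+u)-g$, so that $(f-J_nf)(0)=E(u)-E(0)$. Then
\[
    |f^{(k-1)}(s+w)-f^{(k-1)}(s)|\le2[g^{(k-1)}]_\alpha\min\{|u|,|w|\}^\alpha.
\]
Hence $[f^{(k-1)}]_{\alpha-\beta}\le2|u|^\beta[g^{(k-1)}]_\alpha$, and \eqref{eq_J3} with $\theta=\alpha-\beta$ proves \eqref{eq_J2}.
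\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_2d}]
We define $F_n(x,y)$ separately for $y$ in each component $\Gamma$ of $\partial\Omega$. Write $y=\gamma(s)$.

Suppose first that $x=\gamma(t)\in\Gamma$, and write $s=t+u$ with $|u|\le\pi$. Let $p_t=J_ng_t$ and $E_t=g_t-p_t$, and set
\[
    F_n(x,y)=\frac{p_t(u)-p_t(0)}{e^{iu}-1}.
\]
For every integer $l$, the quotient $(e^{ilu}-1)/(e^{iu}-1)$ is a trigonometric polynomial of degree at most $|l|$. Therefore $F_n(x,y)$ is a trigonometric polynomial of degree at most $2n$ in $u$, and hence also in $s$. Since $g_t(0)=0$, Lemma \ref{lemm_numerator} and \eqref{eq_J2} give
\[
    |K(x,y)-F_n(x,y)|=\frac{|E_t(u)-E_t(0)|}{|e^{iu}-1|}
    \lesssim n^{-q+\beta}|u|^{\beta-1}.
\]
As $|x-y|\lesssim|u|$ and $\beta<1$, this implies \eqref{eq_criterion}.

If $x\in\partial\Omega\setminus\Gamma$, the distance from $x$ to $\Gamma$ is bounded below, so $K(x,\gamma(\cdot))$ is bounded in $C^{k-1,\alpha}(\Tbb)$ uniformly in $x$. We set $F_n(x,\gamma(\cdot))=J_n[K(x,\gamma(\cdot))]$. By \eqref{eq_J1} the error is $\lesssim n^{-q}$. This again implies \eqref{eq_criterion}, because $\partial\Omega$ is bounded.

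On $\partial\Omega\times\Gamma$ we now have $F_n(x,\gamma(s))=\sum_{|l|\le2n}a_l(x)e^{ils}$ with bounded measurable coefficients $a_l$. If $\partial\Omega$ has $N$ components, then $F_n$ has rank at most $N(4n+1)\le5Nn$. Lemma \ref{lemm_criterion} yields $|\lambda_j|=O(j^{-q})$.
\end{proof}

\appendix

\section{Comparison of the eigenvalues on two spaces}

Let $\Hcal$ be $H^{-1/2}(\partial\Omega)$ with an equivalent inner product in which $\Kcal^*$ is self-adjoint. The usual choice is the energy form of the single layer potential \cite{KPS07, McLean00}. In the plane one first dilates $\Omega$ to have diameter less than $1$, which does not change the eigenvalues. The only other fact we use about $\Hcal$ is that $L^2(\partial\Omega)$ is continuously and densely embedded in it.

\begin{lemm}\label{lemm_two_norms}
If $\Kcal^*$ is compact on $L^2(\partial\Omega)$, then it is compact on $\Hcal$, and $|\lambda_j|\le|\mu_j(\Kcal^*)|$ for every $j$.
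\end{lemm}

\begin{proof}
Fix $j$ and $\rho>|\mu_j(\Kcal^*)|$. By the Riesz decomposition, $L^2(\partial\Omega)$ is a direct sum of closed invariant subspaces $X$ and $Y$ with the following properties. The space $X$ is the sum of the generalized eigenspaces for the eigenvalues of modulus at least $\rho$, so $\dim X<j$. The spectral radius of $\Kcal^*$ on $Y$ is less than $\rho$.

Let $\Pi_\rho$ be the spectral projection of $\Kcal^*$ in $\Hcal$ for the set $\{|\lambda|\ge\rho\}$. For $f\in Y$, the spectral theorem and the spectral radius formula give
\[
    \|\Pi_\rho f\|_{\Hcal}\le\rho^{-l}\|(\Kcal^*)^lf\|_{\Hcal}
    \lesssim\rho^{-l}\|(\Kcal^*)^lf\|_{L^2}\to0\quad(l\to\infty).
\]
Thus $\Pi_\rho$ vanishes on $Y$ and maps the dense subspace $L^2(\partial\Omega)$ into the finite-dimensional space $\Pi_\rho X$. It follows that $\operatorname{rank}\Pi_\rho<j$.

Since $\mu_j(\Kcal^*)\to0$, the projection $\Pi_\rho$ has finite rank for every $\rho>0$, so $\Kcal^*$ is compact on $\Hcal$. The bound on the rank also shows that $|\lambda_j|<\rho$ whenever $\rho>|\mu_j(\Kcal^*)|$, which is the asserted inequality.
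\end{proof}

\end{document}
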